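# Matrix bounded differences: the sharp Dobrushin constant, and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the matrix bounded differences inequality assuming only that the Dobrushin matrix has spectral radius $r<1$. For variables taking at most $q\le\infty$ values, the tail bound is $d\exp(-\frac{q}{q-1}(1-r)t^2/\sigma^2)$, and the underlying Laplace transform bound is optimal for every $q$ and $r$. We then remove Dobrushin's condition. For binary variables, a scalar Poincaré inequality under all pinnings implies subgaussian matrix concentration, and for sums spectral independence suffices. The proofs reveal the coordinates in an order that depends on a matrix-valued test density.

## 1. Setting and previous results

Let $Z=(Z_1,\dots,Z_n)$ have law $\mu$ on a product $\Omega=\prod_i\Omega_i$ of Polish spaces. Let $H$ be a measurable map from $\Omega$ to the Hermitian $d\times d$ matrices. We assume that, for fixed Hermitian matrices $A_i$,

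$$(H(z)-H(z'))^2\preceq A_i^2\quad\text{whenever $z,z'$ differ only in coordinate } i. \tag{1}$$

Put
$$X=H(Z)-\mathbb EH(Z),\qquad V=\sum_iA_i^2,\qquad \sigma^2=\|V\|.$$

Let $\mu_i(\cdot\mid z_{-i})$ be everywhere defined versions of the one-site conditional laws. A *Dobrushin matrix* is a nonnegative matrix $D$ with zero diagonal such that
$$d_{TV}\big(\mu_i(\cdot\mid z_{-i}),\mu_i(\cdot\mid z'_{-i})\big)\le\sum_jD_{ij}\mathbf 1[z_j\ne z'_j]\quad\text{for all }i,z,z'.$$

**Matrix bounded differences.** For independent coordinates, Tropp [1] proved $\mathbb P(\lambda_{\max}(X)\ge t)\le de^{-t^2/8\sigma^2}$. Paulin [2] proved that if $\max(\|D\|_1,\|D\|_\infty)<1$, then

$$\mathbb P(\lambda_{\max}(X)\ge t)\le d\,e^{-t^2/(c_D\sigma^2)},\qquad c_D=\frac12\Big(\frac1{1-\|D\|_1}+\frac1{1-\|D\|_\infty}\Big). \tag{2}$$

This result is developed by Paulin, Mackey and Tropp [3,4]. To my knowledge it remains the best matrix bound under a Dobrushin condition. For independent coordinates, [3,4] also allow an averaged form of (1), which is not treated here.

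**Scalar functions.** Suppose $d=1$ and write $c_i=|A_i|$. Chatterjee [5] obtained the exponent $(1-\|D\|_2)t^2/\sigma^2$. Martingale arguments replace $\sigma^2$ by $|(I-D)^{-\mathsf T}c|^2$ in McDiarmid's inequality [6,7]. That quantity is finite when the spectral radius $r$ of $D$ is below one, but it is not bounded in terms of $r$ and $\sigma$. Wu [8] proved the Poincaré inequality with constant $1/(1-r)$, whereas his subgaussian bound assumes $\|D\|_1<1$.

**Other forms of dependence.** Poincaré inequalities give matrix concentration with exponential tails [9,10,11]. Subgaussian tails are known under Bakry–Émery curvature [12], or under a matrix-valued modified log-Sobolev inequality [13,14]. Ercan [14] verifies the latter for Lorentzian laws. For sums with binary coefficients, Chernoff and Bernstein bounds hold under $\ell_\infty$-independence [15,16]. Nonlinear functions are treated in [16] under the stochastic covering property.

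## 2. New results

Each of our upper bounds has the form

$$\mathbb E\operatorname{tr}e^{M+\theta X}\le\operatorname{tr}e^{M+\kappa\theta^2V/2}\quad\text{for all Hermitian $M$ and real }\theta. \tag{$G_\kappa$}$$

Let $N_t$ be the number of eigenvalues of $X$ in $[t,\infty)$. As shown in Section 3, $(G_\kappa)$ implies that, for $t\ge0$ and $\sigma>0$,

$$\mathbb P(\lambda_{\max}(X)\ge t)\le\mathbb EN_t\le d\,e^{-t^2/(2\kappa\sigma^2)},\qquad
\mathbb P(\|X\|\ge t)\le2\,\frac{\operatorname{tr}V}{\|V\|}\,e^{-t^2/(2\kappa\sigma^2)}. \tag{3}$$

The second bound does not involve the ambient dimension.

### Dobrushin's condition

**Theorem 1.** Suppose that $\mu$ has a Dobrushin matrix with spectral radius $r<1$. Suppose that $|\Omega_i|\le q$ for all $i$, where $q\in\{2,3,\dots,\infty\}$ and $q=\infty$ means no restriction. Then $(G_\kappa)$ holds with
$$\kappa=\frac{1-1/q}{2(1-r)}.$$
In particular,
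$$\boxed{\ \mathbb P(\lambda_{\max}(X)\ge t)\le d\exp\Big(-\frac{(1-r)\,t^2}{(1-1/q)\,\sigma^2}\Big).\ }$$
If $d=1$, one may take $\kappa=1/(4(1-r))$ for arbitrary alphabets. The tail bound is then $e^{-2(1-r)t^2/\sigma^2}$.

Since $r\le\min(\|D\|_1,\|D\|_2,\|D\|_\infty)$, Theorem 1 contains (2). Its exponent is strictly better for every finite alphabet, even when the coordinates are independent. Dobrushin's original condition $\|D\|_\infty<1$ now suffices on its own. The dependence on $r$ appears to be new even for scalars. (The special case $q=2$, $D=0$ can also be obtained by the method of [1].)

**Example.** Consider the hard-core model on a star with centre $0$ and $m$ leaves. Give the leaves fugacity $1$ and the centre fugacity $1/(2m-1)$. Then $D_{j0}=1/2$ and $D_{0j}=1/(2m)$, so
$$r=\tfrac12,\qquad\|D\|_1=\tfrac m2,\qquad\|D\|_2=\tfrac{\sqrt m}2,\qquad|(I-D)^{-\mathsf T}\mathbf 1|^2\ge\tfrac{m^2}4 .$$
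For $m\ge4$, neither (2) nor Chatterjee's bound applies. Theorem 1 gives $de^{-t^2/\sigma^2}$ for every $m$.

**Theorem 2 (optimality).** Fix $q\in\{2,\dots,\infty\}$ and $r\in[0,1)$. Suppose that $\mathbb EN_t\le Kd\,e^{-\gamma t^2/\sigma^2}$ holds for all $t\geq 0$ and all models in Theorem 1 with these parameters, for some constants $K,\gamma$. Then
$$\gamma\le\frac{1-r}{1-1/q}.$$
Hence the constant $\kappa$ in Theorem 1 cannot be decreased. For $q=2$ the examples are scalar, so the exponents of the binary and scalar tail bounds are optimal as well.

### Without Dobrushin's condition

Now let the alphabets be finite. A *restriction* of $\mu$ is a conditional law $\mu(\cdot\mid B)$, where $B=\prod_iB_i$ has positive probability. It is a *pinning* if each $B_i$ is a singleton or all of $\Omega_i$. For binary alphabets the two notions coincide.

A law $\nu$ has *Poincaré constant* $C$ if every **real-valued** $f$ satisfies

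$$\operatorname{Var}_\nu f\le C\sum_i\mathbb E_\nu\operatorname{Var}_\nu(f\mid Z_{-i}). \tag{4}$$

Equivalently, its Glauber dynamics has spectral gap at least $1/(Cn)$.

**Theorem 3.**

(a) Let $|\Omega_i|\le q$ with $2\le q<\infty$. If every restriction of $\mu$ satisfies (4), then $(G_\kappa)$ holds with $\kappa=\frac14C^2(2\lceil\log_2q\rceil-1)$. For binary variables this gives
$$\mathbb P(\lambda_{\max}(X)\ge t)\le d\,e^{-2t^2/(C^2\sigma^2)}.$$

(b) Suppose that every pinning $\nu$ satisfies (4), and that all nonzero marginals $\nu(Z_i=a)$ of all pinnings are at least $b$. Then $(G_\kappa)$ holds with $\kappa=C^2/(2b)$.

Part (a) needs no bound on marginals or degrees, and its assumption on $\mu$ is purely scalar. Here are two applications.

* **Ising models.** Let $\mu(z)\propto\exp(\frac12z^{\mathsf T}Jz+h^{\mathsf T}z)$ on $\{\pm1\}^n$, with $\omega=\lambda_{\max}(J)-\lambda_{\min}(J)<1$. Eldan, Koehler and Zeitouni [17, Theorem 1] prove (4) with $C=1/(1-\omega)$ for every $h$. Pinning replaces $J$ by a principal submatrix and changes $h$. We therefore obtain the tail bound $de^{-2(1-\omega)^2t^2/\sigma^2}$. With high probability, this covers the Sherrington–Kirkpatrick model at any fixed $\beta<1/4$.

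* **Hard-core models.** Suppose the fugacity is at most $1-\delta$ times the tree uniqueness threshold for the maximum degree. Then (4) holds with $C=C(\delta)$, independently of the degree [18]. Pinnings are hard-core models on induced subgraphs, so Theorem 3(a) applies throughout the uniqueness regime.

For sums, we only need to control linear functions. A law on $\{0,1\}^n$ is *$\eta$-spectrally independent*, where $\eta\ge1$, if every pinning $\nu$ satisfies

$$\operatorname{Var}_\nu\Big(\sum_ia_iZ_i\Big)\le\eta\sum_ia_i^2\operatorname{Var}_\nu Z_i\qquad(a\in\mathbb R^n). \tag{5}$$

**Theorem 4.** If $\mu$ is $\eta$-spectrally independent and $H(z)=\sum_iz_iA_i$, then $(G_\kappa)$ holds with $\kappa=(2\eta-1)/4$.

This is optimal within a factor of two: for integer $\eta$, taking $\eta$ identical copies of a fair bit forces $\kappa\ge\eta/4$.

Two-sided $\ell_\infty$-independence with parameter $\eta$ implies (5), and the bounds of [15,16] depend quadratically on that parameter. However, those bounds use a variance that can be much smaller for sparse vectors, so Theorem 4 does not contain them.

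## 3. Matrix entropy

For $R\succ0$, equip the Hermitian matrices with the real inner product and norm
$$\langle S,T\rangle_R=\operatorname{Re}\operatorname{tr}(RST),\qquad\|T\|_R^2=\operatorname{tr}(RT^2).$$
For a random Hermitian matrix $G$, write $\operatorname{Var}_RG=\mathbb E\|G-\mathbb EG\|_R^2$.

Call a random matrix $F$ a *density* if $\varepsilon I\preceq F\preceq\varepsilon^{-1}I$ for some $\varepsilon>0$. No normalisation is imposed. With $R=\mathbb EF$, define
$$\operatorname{Ent}F=\mathbb E\operatorname{tr}F\log F-\operatorname{tr}R\log R,\qquad\operatorname{Cov}(F,G)=\mathbb E\operatorname{tr}F(G-\mathbb EG),$$
$$\Psi(F,G)=\operatorname{Cov}(F,G)-\operatorname{Ent}F.$$
This is the matrix entropy of Chen and Tropp [19]. Both terms telescope under conditioning, so for any random variable $Y$,

$$\Psi(F,G)=\Psi\big(\mathbb E[F\mid Y],\mathbb E[G\mid Y]\big)+\mathbb E\,\Psi(F,G\mid Y). \tag{6}$$

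Here $\Psi(F,G\mid Y)$ is computed under the conditional law.

The next lemma is a matrix form of the transportation method of Marton and Bobkov–Götze. Optimising over the matrix mean only at the last step is also used in [14].

**Lemma 5.** Suppose that every density $F=F(Z)$, with mean $R$, satisfies
$$\Psi(F,H)\le\frac\kappa2\sum_j\|A_j\|_R^2. \tag{7}$$
Then $(G_\kappa)$ holds for $\theta=1$.

*Proof.* Let $\mathcal Z=\mathbb E\operatorname{tr}e^{M+X}$ and $F=e^{M+X}/\mathcal Z$. This is a density because (1) makes $H$ bounded, and $\operatorname{tr}R=1$. Substituting $\log F=M+X-(\log\mathcal Z)I$ into the definition of $\Psi$ gives
$$\log\mathcal Z=\Psi(F,H)+\operatorname{tr}RM-\operatorname{tr}R\log R\le\operatorname{tr}R(M+\kappa V/2)-\operatorname{tr}R\log R.$$
By the Gibbs variational principle, the right side is at most $\log\operatorname{tr}e^{M+\kappa V/2}$. ∎

Our hypotheses are preserved by $(H,A_j)\mapsto(\theta H,\theta A_j)$. It therefore suffices to prove (7) in Theorems 1, 3 and 4.

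*Proof of (3).* Let $t>0$, and put $\theta=t/(\kappa\sigma^2)$ and $y=t^2/(2\kappa\sigma^2)$. The first bound follows from $N_t\le e^{-\theta t}\operatorname{tr}e^{\theta X}$.

For the second, let $d_V=\operatorname{tr}V/\sigma^2\ge1$. By $(G_\kappa)$ and convexity of the exponential,
$$(\cosh2y-1)\,\mathbb P(\|X\|\ge t)\le\mathbb E\operatorname{tr}(\cosh\theta X-I)\le\operatorname{tr}(e^{yV/\sigma^2}-I)\le d_V(e^y-1).$$
With $x=e^y$, the probability is thus at most $2d_Vx^2/((x-1)(x+1)^2)$. This is at most $2d_V/x$ if $x\ge2$. If $x<2$, then $2d_V/x>1$ and there is nothing to prove. ∎

The following one-variable estimate is the source of the factor $1-1/q$.

**Lemma 6.** Let $F=F(Y)$ be a density with mean $R$, and let $G=G(Y)$ be bounded and Hermitian. Primes denote evaluation at an independent copy $Y'$ of $Y$.

(a) If $Y$ takes at most $q\in\{2,\dots,\infty\}$ values and $(G-G')^2\preceq W$ almost surely for a fixed matrix $W$, then
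$$\Psi(F,G)\le\tfrac14(1-1/q)\operatorname{tr}RW.$$
When $d=1$, the factor $\frac14(1-1/q)$ may be replaced by $\frac18$.

(b) If each value of $Y$ has probability at least $b$, then $\Psi(F,G)\le\frac1{2b}\operatorname{Var}_RG$.

*Proof.* **Step 1: a trace inequality.** For $P,Q\succ0$ and Hermitian $T$, we claim that

$$|\operatorname{tr}T(P-Q)|\le\frac{\|T\|_P+\|T\|_Q}2\,\big[\operatorname{tr}(P-Q)(\log P-\log Q)\big]^{1/2}. \tag{8}$$

This refines the mean value trace inequality of [2,3].

Let $(x_j,u_j)$ and $(y_k,v_k)$ be orthonormal eigensystems of $P$ and $Q$. Put $T_{jk}=u_j^*Tv_k$ and $o_{jk}=u_j^*v_k$. Then
$$\operatorname{tr}T(P-Q)=\sum_{j,k}\overline{T_{jk}}\,(x_j-y_k)\,o_{jk},$$
$$\operatorname{tr}(P-Q)(\log P-\log Q)=\sum_{j,k}(x_j-y_k)(\log x_j-\log y_k)|o_{jk}|^2.$$
The logarithmic mean of $\sqrt x$ and $\sqrt y$ is at most their arithmetic mean. Equivalently,
$$|x-y|\le\tfrac12(\sqrt x+\sqrt y)\,[(x-y)(\log x-\log y)]^{1/2}.$$
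Insert this bound in the first sum and apply Cauchy–Schwarz to each of the two resulting sums. Since $\sum x_j|T_{jk}|^2=\|T\|_P^2$ and $\sum y_k|T_{jk}|^2=\|T\|_Q^2$, we obtain (8).

**Step 2: interpolation.** For $0\le s\le1$, put $F_s=R+s(F-R)$ and $h(s)=\operatorname{Ent}F_s$. Let $m=\operatorname{Cov}(F,G)$. The derivative of $h$ is $\dot h(s)=\mathbb E\operatorname{tr}(F-R)\log F_s$. By independence,
$$\mathbb E\operatorname{tr}(F_s-F_s')(\log F_s-\log F_s')=2s\dot h(s),\qquad\mathbb E\operatorname{tr}(F_s-F_s')(G-G')=2sm.$$
In particular, $\dot h\ge0$. By (8) and Cauchy–Schwarz,
$$2sm^2\le\dot h(s)\,\Theta_s,\qquad\Theta_s:=\tfrac14\mathbb E\big(\|G-G'\|_{F_s}+\|G-G'\|_{F_s'}\big)^2.$$
If $\Theta_s\le\Theta$ for all $s$, integration gives $m^2\le\Theta\operatorname{Ent}F$. Hence $\Psi(F,G)\le\Theta/4$.

**Step 3: bounding $\Theta_s$.** For (a), let $f=\operatorname{tr}F_sW$, so that $\mathbb Ef=\operatorname{tr}RW$. Then
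$$\Theta_s\le\tfrac14\mathbb E\big[(\sqrt f+\sqrt{f'})^2\mathbf 1_{Y\ne Y'}\big].$$
This is at most $\mathbb Ef$, which settles $q=\infty$.

For finite $q$, let $\pi$ be the law of $Y$ and put $w=\sum_a\pi_a\sqrt{f(a)}$. Cauchy–Schwarz gives $w^2\le\mathbb Ef$ and $\sum_a\pi_a^2f(a)\ge w^2/q$. Therefore
$$\Theta_s\le\tfrac12(\mathbb Ef+w^2)-\sum_a\pi_a^2f(a)\le\tfrac12\mathbb Ef+\big(\tfrac12-\tfrac1q\big)w^2\le\big(1-\tfrac1q\big)\operatorname{tr}RW.$$

When $d=1$, the scalar entropy inequality and Hoeffding's lemma give directly $\Psi(F,G)\le R\log\mathbb Ee^{G-\mathbb EG}\le RW/8$.

For (b), we have $F_s\preceq R/b$. Hence $\Theta_s\le\frac1b\mathbb E\|G-G'\|_R^2=\frac2b\operatorname{Var}_RG$. ∎

## 4. Proof of Theorem 1

For $U\subseteq[n]$, let $D_U$ be the principal submatrix of $D$ indexed by $U$. Its spectral radius is at most $r$, because $D$ is nonnegative. For $i\notin U$, define a nonnegative vector $\tau=\tau(i,U)\in\mathbb R^n$ by
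$$\tau_i=1,\qquad\tau_U=(I-D_U)^{-1}(D_{ji})_{j\in U},\qquad\tau_j=0\ \text{ otherwise}.$$
Thus $((I-D)\tau)_j=0$ for $j\in U$.

### 4.1 The effect of revealing one coordinate

For a real function $f$, let $\delta_j(f)$ be its largest oscillation in coordinate $j$. Let $P_j$ be the operator that averages coordinate $j$ against $\mu_j$.

Write $\mu^z$ for the conditional law of $Z$ given $Z_{U^c}=z$. Call $z$ *regular* if $\mu^z$ is carried by $\{x:x_{U^c}=z\}$ and is invariant under every $P_j$ with $j\in U$. Almost every $z$ is regular, by the tower property applied to a countable determining class of functions.

The next lemma is Dobrushin's classical comparison estimate. We include the proof.

**Lemma 7.** If $z,z'$ are regular and differ only at $i\notin U$, then every bounded measurable $f$ satisfies
$$|\mu^zf-\mu^{z'}f|\le\sum_j\tau_j(i,U)\,\delta_j(f).$$

*Proof.* The case $U=\emptyset$ is immediate. Otherwise, note that $\delta_j(P_jf)=0$ and
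$$\delta_k(P_jf)\le\delta_k(f)+\delta_j(f)D_{jk}\qquad(k\ne j).$$
Let $P=|U|^{-1}\sum_{j\in U}P_j$, and let $\Pi$ be the coordinate projection onto $U$. In terms of row vectors,
$$\delta(Pf)\le\delta(f)L,\qquad L=I-|U|^{-1}\Pi(I-D).$$
The matrix $L$ is nonnegative and $L\tau=\tau$. Hence $\delta_i(P^Nf)\le\delta(P^Nf)\tau\le\delta(f)\tau$.

Also $\delta_U(P^Nf)\le\delta_U(f)L_U^N\to0$, since $L_U=(1-|U|^{-1})I+|U|^{-1}D_U$ has spectral radius below one. By invariance,
$$|\mu^zf-\mu^{z'}f|=|\mu^zP^Nf-\mu^{z'}P^Nf|\le\delta_i(P^Nf)+\sum_{j\in U}\delta_j(P^Nf).$$
Let $N\to\infty$. ∎

### 4.2 Choosing the order

This is the step that replaces matrix norms by the spectral radius.

**Lemma 8.** Let $D$ be any nonnegative matrix with spectral radius $r<1$, and let $c\in(0,\infty)^n$. There is an ordering $i_1,\dots,i_n$ of $[n]$ such that, with $U_k=\{i_{k+1},\dots,i_n\}$,
$$\sum_{k=1}^n\big(c\cdot\tau(i_k,U_k)\big)^2\le\frac{|c|^2}{1-r}.$$

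*Proof.* There are finitely many orderings, and both sides are continuous in $D$. So we may assume that all entries of $D$ are positive.

For $S\subseteq[n]$, put $G^S=(I-D_S)^{-1}=\sum_{m\ge0}D_S^m$, and define
$$\phi_S(w)=\sum_{j,k\in S}c_jc_kG^S_{jk}\frac{w_j}{w_k},\qquad\Phi(S)=\min_{w\in(0,\infty)^S}\phi_S(w),\qquad\Phi(\emptyset)=0.$$
The minimum is attained, since $\phi_S$ is scale invariant and tends to infinity when some ratio $w_j/w_k$ does.

*Claim: every nonempty $S$ contains an $i$ such that, with $U=S\setminus\{i\}$,*
$$\Phi(S)-\Phi(U)\ge\big(c\cdot\tau(i,U)\big)^2. \tag{9}$$

Write $G=G^S$. Let $w$ minimise $\phi_S$, and choose $i$ for which $w_i$ is smallest. The condition $\partial\phi_S/\partial w_i=0$ reads
$$\sum_{j\in S}c_jG_{ji}\frac{w_j}{w_i}=\sum_{k\in S}G_{ik}c_k\frac{w_i}{w_k}=:\lambda.$$
The block inversion formula gives, for $j,k\in S$,
$$\tau_j(i,U)=\frac{G_{ji}}{G_{ii}},\qquad G_{jk}-G^U_{jk}=\frac{G_{ji}G_{ik}}{G_{ii}},$$
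where $G^U$ is extended by zero. Since $w_j\ge w_i$ for all $j$, we have $\lambda\ge G_{ii}\,c\cdot\tau(i,U)$. Consequently
$$\Phi(S)-\Phi(U)\ge\phi_S(w)-\phi_U(w_U)=\frac{\lambda^2}{G_{ii}}\ge G_{ii}\big(c\cdot\tau(i,U)\big)^2.$$
As $G_{ii}\ge1$, this proves (9).

Apply the claim repeatedly, starting from $[n]$. The sum in the lemma is then at most $\Phi([n])$, and it remains to bound this quantity.

Let $u$ and $v$ be positive right and left Perron vectors of $D$, and take $w_j=\sqrt{v_j/u_j}$. By the arithmetic–geometric mean inequality,
$$c_jc_k\frac{w_j}{w_k}\le\frac12\Big(c_j^2\frac{u_k}{u_j}+c_k^2\frac{v_j}{v_k}\Big).$$
Multiply by $G^{[n]}_{jk}$ and sum over $j,k$. Since $G^{[n]}u=u/(1-r)$ and $v^{\mathsf T}G^{[n]}=v^{\mathsf T}/(1-r)$, we obtain $\Phi([n])\le|c|^2/(1-r)$. ∎

### 4.3 Conclusion

Fix a density $F$ with mean $R$, and fix numbers $c_j>\|A_j\|_R$. Relabel the coordinates so that Lemma 8 holds for the order $1,\dots,n$. This order depends on $F$, but it is not random. Set
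$$\tau^k=\tau(k,\{k+1,\dots,n\}),\qquad F_k=\mathbb E[F\mid Z_{\le k}],\qquad H_k=\mathbb E[H\mid Z_{\le k}].$$

Let $\Delta$ be the difference between the values of $H_k$ at two regular points that differ only in coordinate $k$. For $u\in\mathbb C^d$ and a unit vector $v$, condition (1) gives $\delta_j(\operatorname{Re}v^*Hu)\le|A_ju|$. Apply Lemma 7, maximise over $v$, and use Cauchy–Schwarz:
$$|\Delta u|^2\le\Big(\sum_j\tau^k_j|A_ju|\Big)^2\le(c\cdot\tau^k)\sum_j\frac{\tau_j^k}{c_j}|A_ju|^2.$$
Thus $\Delta^2\preceq W_k$ for the deterministic matrix
$$W_k=(c\cdot\tau^k)\sum_j\frac{\tau^k_j}{c_j}A_j^2,\qquad\text{which satisfies}\quad\operatorname{tr}RW_k\le(c\cdot\tau^k)^2.$$

Iterate (6), and apply Lemma 6(a) conditionally on $Z_{<k}$. Since $\mathbb EF_{k-1}=R$, Lemma 8 gives
$$\Psi(F,H)=\sum_k\mathbb E\,\Psi(F_k,H_k\mid Z_{<k})\le\frac{1-1/q}4\sum_k\mathbb E\operatorname{tr}F_{k-1}W_k\le\frac{1-1/q}{4(1-r)}\sum_jc_j^2.$$
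Letting $c_j\downarrow\|A_j\|_R$ proves (7). When $d=1$, use the factor $\frac18$ from Lemma 6(a) instead. ∎

## 5. Proof of Theorem 2

It suffices to treat finite $q$, since the unrestricted case follows by letting $q\to\infty$.

Take anticommuting Hermitian matrices $E_1,\dots,E_q$ with $E_a^2=I$, and put $S_a=(E_a-\frac1q\sum_bE_b)/\sqrt2$. Then
$$\sum_aS_a=0,\qquad(S_a-S_b)^2=I\ \ (a\ne b),\qquad S_a^2=sI,\quad\text{where } s=\tfrac12(1-1/q).$$
For $q=2$, use instead the scalars $\pm\frac12$, which have the same three properties.

Let $n\ge2$. If $r=0$, let $\mu$ be uniform on $[q]^n$. Otherwise take the Pólya urn law
$$\mu(z)\propto\prod_{a=1}^q\Gamma\Big(\frac\alpha q+\#\{j:z_j=a\}\Big),\qquad\alpha=\frac{(n-1)(1-r)}r.$$
In both cases,
$$\mu_i(a\mid z_{-i})=\frac{1-r}q+\frac r{n-1}\#\{j\ne i:z_j=a\}.$$
So $D_{ij}=r/(n-1)$ for $i\ne j$ defines a Dobrushin matrix with spectral radius $r$.

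Let $H(z)=\sum_iS_{z_i}$. Then $\mathbb EH=0$, and (1) holds with $A_i=I$. Write $\overline{\operatorname{tr}}$ for the normalised trace, and put $\rho=\mathbb E\,\overline{\operatorname{tr}}\,S_{Z_1}S_{Z_2}$. We have
$$\mathbb E[S_{Z_1}\mid Z_{-1}]=\frac r{n-1}\sum_{j\ne1}S_{Z_j},$$
so exchangeability gives $\rho=\frac r{n-1}(s+(n-2)\rho)$. Hence, as $n\to\infty$,
$$v_n:=\frac1n\mathbb E\,\overline{\operatorname{tr}}\,H^2=s+\frac{(n-1)rs}{n-1-r(n-2)}\longrightarrow\frac s{1-r}.$$

Now take $m$ independent copies of this model, and form the Kronecker sum
$$\sum_{l=1}^mI\otimes\dots\otimes H(Z^{(l)})\otimes\dots\otimes I.$$
The Dobrushin matrix is block diagonal with spectral radius $r$, and $\sigma^2=mn$.

A uniformly chosen eigenvalue of the Kronecker sum is a sum of $m$ i.i.d. bounded variables with mean zero and variance $nv_n$. Put $t=x\sqrt{mn}$ and let $m\to\infty$. The central limit theorem and the assumed bound give
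$$\mathbb P\big(\mathcal N(0,v_n)\ge x\big)\le Ke^{-\gamma x^2}\qquad(x>0).$$
Letting $x\to\infty$ yields $\gamma\le1/(2v_n)$. Finally let $n\to\infty$. ∎

**Remark.** For $q\ge3$, Theorem 2 establishes optimality for $(G_\kappa)$ and for $\mathbb EN_t$. I do not know the best exponent for the smaller quantity $\mathbb P(\lambda_{\max}(X)\ge t)$.

McDiarmid's scalar exponent $2$ is false for that quantity, already for independent variables with $q=4$. Take a centred regular tetrahedron with unit edges in $\mathbb R^3$, and let $S_1,\dots,S_4$ be the corresponding combinations of Pauli matrices. The Kronecker sum of $n$ independent uniform copies has $d=2^n$, $\sigma^2=n$, and $\lambda_{\max}=n\sqrt{3/8}$ surely. A bound $de^{-\gamma t^2/\sigma^2}$ therefore requires $\gamma\le\frac83\log2<2$.

## 6. Proof of Theorem 3

Here the coordinate to reveal is chosen afresh after each conditioning. The next lemma supplies the choice. Its proof applies (4) to additive functions, as in the derivation of spectral independence from a spectral gap in [20].

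**Lemma 9.** Suppose $\nu$ satisfies (4) and is not a point mass, and let $R\succ0$. Put $\alpha_i=1-\sum_a\nu(Z_i=a)^2$. There is an $i$ with $\alpha_i>0$ such that, under $\nu$,
$$\operatorname{Var}_R\mathbb E[H\mid Z_i]\le\tfrac12C^2\alpha_i\|A_i\|_R^2.$$

*Proof.* Summing (4) over an orthonormal basis for $\langle\cdot,\cdot\rangle_R$ shows that it also holds for $\operatorname{Var}_R$. By (1),
$$\operatorname{Var}_R(H\mid Z_{-i})\le\tfrac12\Big(1-\sum_a\nu(Z_i=a\mid Z_{-i})^2\Big)\|A_i\|_R^2.$$
By Jensen's inequality, the bracket has expectation at most $\alpha_i$. Hence
$$\operatorname{Var}_RH\le\frac C2\sum_i\alpha_i\|A_i\|_R^2.$$

Let $G_i=\mathbb E[H\mid Z_i]-\mathbb EH$ and $s=\sum_i\operatorname{Var}_RG_i$. Applying (4) to $\sum_iG_i$ gives $\operatorname{Var}_R(\sum_iG_i)\le Cs$. Therefore
$$s=\mathbb E\Big\langle H-\mathbb EH,\sum_iG_i\Big\rangle_R\le\sqrt{Cs\operatorname{Var}_RH}.$$
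It follows that
$$\sum_i\operatorname{Var}_RG_i\le\frac{C^2}2\sum_i\alpha_i\|A_i\|_R^2.$$
Terms with $\alpha_i=0$ vanish on both sides. So one of the remaining indices satisfies the claim. ∎

**Proof of part (a).** Put $\ell(1)=0$, and $\ell(k)=2\lceil\log_2k\rceil-1$ for $k\ge2$. We show by induction on $\sum_j|B_j|$ that every restriction $\nu=\mu(\cdot\mid B)$ and every density $F$ satisfy

$$\Psi_\nu(F,H)\le\frac{C^2}8\sum_j\ell(|B_j|)\,\|A_j\|_R^2,\qquad R=\mathbb E_\nu F. \tag{10}$$

If $\nu$ is a point mass, the left side is zero. Otherwise choose $i$ by Lemma 9. Put $k=|B_i|$ and $g=\ell(k)-\ell(\lceil k/2\rceil)$. Thus $g=1$ if $k=2$, and $g=2$ if $k\ge3$.

A uniformly random split of $B_i$ into parts of sizes $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$ separates any two given points with probability at least $1/g$. Two independent copies of $Z_i$ differ with probability $\alpha_i$. So for some split, the indicator $Y$ that $Z_i$ lies in the first part satisfies
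$$2\operatorname{Var}Y\ge\alpha_i/g>0.$$

Let $\Delta=\mathbb E[H\mid Y=1]-\mathbb E[H\mid Y=0]$. Then
$$\|\Delta\|_R^2\operatorname{Var}Y=\operatorname{Var}_R\mathbb E[H\mid Y]\le\operatorname{Var}_R\mathbb E[H\mid Z_i]\le C^2g\,\|A_i\|_R^2\operatorname{Var}Y.$$
Apply (6) with this $Y$. By Lemma 6(a) with $q=2$ and $W=\Delta^2$, the first term is at most $\frac{C^2}8g\|A_i\|_R^2$.

For the second term, apply the induction hypothesis to the two smaller boxes. The conditional means of $F$ average to $R$, and $\|A_j\|_R^2$ is linear in $R$. So the second term is at most the right side of (10) minus $\frac{C^2}8g\|A_i\|_R^2$.

This proves (10). Taking $B=\Omega$ gives (7).

**Proof of part (b).** For a pinning $\nu$, let $\mathcal I(\nu)$ be its set of nonconstant coordinates. We show by induction on $|\mathcal I(\nu)|$ that
$$\Psi_\nu(F,H)\le\frac{C^2}{4b}\sum_{j\in\mathcal I(\nu)}\|A_j\|_R^2,\qquad R=\mathbb E_\nu F.$$
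For a point mass both sides vanish. Otherwise choose $i$ by Lemma 9 and apply (6) with $Y=Z_i$. By Lemma 6(b), the first term is at most $\frac{C^2}{4b}\|A_i\|_R^2$. By induction and linearity in $R$, the second term is at most the sum of the remaining terms. Taking $\nu=\mu$ gives (7). ∎

## 7. Proof of Theorem 4

Put $K=2\eta-1$. We show that every pinning $\nu$, every density $F$ with $\mathbb E_\nu F=R$, and **every** choice of Hermitian matrices $A_j$ satisfy

$$\Psi_\nu\Big(F,\sum_jZ_jA_j\Big)-\frac K8\sum_j\|A_j\|_R^2\le0. \tag{11}$$

We use induction on the number of nonconstant coordinates. If there are none, $\Psi_\nu=0$ and (11) holds.

Fix $\nu$ and $F$. The left side of (11) is a strictly concave quadratic function of $(A_j)$, so it suffices to treat its maximiser. The maximiser satisfies

$$\operatorname{Cov}(F,Z_jT)=\frac K4\langle A_j,T\rangle_R\quad\text{for all $j$ and all Hermitian }T. \tag{12}$$

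Let $H=\sum_jZ_jA_j$ and $v_j=\operatorname{Var}Z_j$. When $v_j>0$, put $\Delta_j=\mathbb E[H\mid Z_j=1]-\mathbb E[H\mid Z_j=0]$, so that $\mathbb E(Z_j-\mathbb EZ_j)H=v_j\Delta_j$. Applying (5) in an orthonormal basis gives
$$\sum_{j:\,v_j>0}v_j\langle A_j,\Delta_j\rangle_R=\operatorname{Var}_RH\le\eta\sum_jv_j\|A_j\|_R^2.$$
We can therefore choose $i$ with $v_i>0$ and $\langle A_i,\Delta_i\rangle_R\le\eta\|A_i\|_R^2$.

Let $\tilde F=\mathbb E[F\mid Z_i]$. By (12),
$$\operatorname{Cov}(\tilde F,\mathbb E[H\mid Z_i])=\operatorname{Cov}(F,Z_i\Delta_i)\le\frac{K\eta}4\|A_i\|_R^2.$$
Next apply Lemma 6(a) to $\tilde F$ and $G=KZ_iA_i$, and use (12) again:
$$\operatorname{Ent}\tilde F\ge\operatorname{Cov}(F,KZ_iA_i)-\frac{K^2}8\|A_i\|_R^2=\frac{K^2}8\|A_i\|_R^2.$$
So the first term in (6), with $Y=Z_i$, is at most
$$\frac K8(2\eta-K)\|A_i\|_R^2=\frac K8\|A_i\|_R^2.$$

Given $Z_i$, the summand $Z_iA_i$ is constant and does not affect $\Psi$. By induction and linearity in $R$, the second term in (6) is at most $\frac K8\sum_{j\ne i}\|A_j\|_R^2$. This proves (11), and hence (7) with $\kappa=K/4$. ∎
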